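\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\spn}{\operatorname{span}}

\title{Cubical polytopes and quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52B05, 05E45, 13F55, 15A66.}

\begin{document}

\begin{abstract}
The cubical generalized lower bound conjecture of Adin and of Babson, Billera and Chan predicts that every cubical polytope has a nonnegative cubical $g$-vector. We prove it, in all dimensions and degrees, for the cubical polytopes whose boundary lifts to a quadric. These include all inscribed cubical polytopes and all cubical polytopes that are generic projections of inscribed polytopes or of combinatorial cubes. For this class we show that the $g$-vectors span exactly the conjectured cone, and we characterize the cases of equality. The proof filters a Clifford module so that the graded pieces split over the intervals of the face poset. The conjecture for arbitrary cubical polytopes is not settled here.
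\end{abstract}

\maketitle

\section{Introduction}

The linear inequalities satisfied by the face numbers of simplicial polytopes are known: they say that the $g$-vector is nonnegative \cite{stanley}. A polytope is \emph{cubical} if its proper faces are combinatorial cubes. Adin \cite{adin} encoded the face numbers of a cubical $d$-polytope $P$ in a vector
\[ g^c(P)=\bigl(g^c_1(P),\dots,g^c_{\lfloor d/2\rfloor}(P)\bigr), \]
whose definition we recall in Section~\ref{sec:prelim}. He asked whether it is always nonnegative \cite[Question~2]{adin}, and Babson, Billera and Chan made the following prediction \cite[Conjecture~5.2]{bbc}.

\begin{conjecture}[Adin, Babson--Billera--Chan]\label{conj}
The closed convex cone spanned by the vectors $g^c(P)$, for all cubical $d$-polytopes $P$, is the nonnegative orthant of $\R^{\lfloor d/2\rfloor}$.
\end{conjecture}

The case $g^c_2\geq 0$ goes back to Jockusch \cite{jockusch}. The closest published results that we know are the following.
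\begin{enumerate}[(i)]
\item The inequality $g^c_1\geq0$ says that $P$ has at least $2^d$ vertices. It is due to Blind and Blind \cite{blind}.
\item Klee \cite{klee} proved that $g^c_i\geq 0$ when $d=2i+1$.
\item Adin, Kalmanovich and Nevo \cite{akn} showed that the cone contains the orthant. They used the projected cubes of Joswig, Sanyal and Ziegler \cite{jz,sz}.
\end{enumerate}

The difficulty is that $g^c_i(P)$ is an \emph{alternating} sum of the $g$-numbers of the vertex figures, corrected by the constant $\pm2^d$. Inequalities for the individual vertex figures do not control its sign.

Our strategy has a parallel in the work of Ferroni and Riccardi \cite{fr} on $Z$-polynomials. They pass from an Eulerian poset to its poset of intervals. There the local data factor as a term from below times a term from above \cite[Theorem~3.3]{fr}, and a convolution turns into a single global invariant. We do not use their theorem, but a similar factorization appears here at the level of vector spaces. We filter the cellular chain complex of $\partial P$ so that its graded pieces are sums over the intervals $[u,F]$, where $u$ is a vertex of the face $F$. Each summand is the product of a line determined by the faces below $F$ and an exterior power determined by the quotient above $F$. The alternating sum then becomes the dimension of a space of cycles.

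To build the filtration we need a quadric. We call $P$ \emph{quadratic} if $\partial P$ has a lift to some real vector space, affine on every face, whose vertices lie on a quadric containing none of its edges (see Definition~\ref{def:quadratic}). The following cubical polytopes are quadratic:
\begin{enumerate}[(i)]
\item all those inscribed in a sphere, and hence all cubical $0/1$-polytopes;
\item generic projections of inscribed polytopes of any dimension;
\item generic projections of combinatorial cubes, such as cubical zonotopes and the polytopes of \cite{akn}.
\end{enumerate}
Quadratic polytopes need not be modelled on a cube. Section~\ref{sec:walls} gives one in every dimension $d\geq3$ in which a class of parallel edges crosses itself.

We assume throughout that $d\geq3$, and we write $P/u$ for the vertex figure of $P$ at $u$.

\begin{theorem}\label{thm:main}
Let $P$ be a quadratic cubical $d$-polytope. For every $1\leq i\leq d/2$ and every vertex $u$,
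\[ g^c_i(P)\ \geq\ g_i(P/u)\ \geq\ 0. \]
\end{theorem}

Within this class we obtain Conjecture~\ref{conj} in full, together with the cases of equality. A simplicial $D$-polytope is \emph{$k$-stacked} if it has a triangulation with no interior face of dimension less than $D-k$.

\begin{theorem}\label{thm:cone}
\leavevmode
\begin{enumerate}[\normalfont(a)]
\item The closed convex cone spanned by the vectors $g^c(P)$, for all quadratic cubical $d$-polytopes $P$, is the nonnegative orthant.
\item Let $P$ be a quadratic cubical $d$-polytope and let $1\leq i\leq (d-1)/2$. Then $g^c_i(P)=0$ if and only if every vertex figure of $P$ is $(i-1)$-stacked. In that case $g^c_j(P)=0$ for all $i\leq j\leq d/2$.
\end{enumerate}
\end{theorem}

Part (b) has to be stated in terms of vertex figures. It is shown in \cite{akn} that $g^c_i(P)=0$ does not force $P$ itself to be $(i-1)$-stacked in the cubical sense, and the examples given there are quadratic.

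Convexity enters only through the hard Lefschetz theorem for the vertex figures. We can therefore also treat spheres that are not polytopal.

\begin{theorem}\label{thm:spheres}
Let $Q$ be a cubical PL sphere of dimension $d-1$. Suppose that $Q$ has a quadratic realization in which each vertex and its neighbours are linearly independent. Then $g^c_i(Q)\geq0$ for all $1\leq i\leq d/2$.
\end{theorem}

We have not been able to remove the quadric from the hypotheses, so these results fall short of Conjecture~\ref{conj} for all cubical polytopes. Section~\ref{sec:intervals} constructs the filtration and Section~\ref{sec:bounds} proves the three theorems. Section~\ref{sec:final} contains an application to Cohen--Macaulay complexes and two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cubical $h$-vectors}

A \emph{cubical complex} $Q$ is a finite regular CW-complex whose closed cells are combinatorial cubes, any two of which are disjoint or meet in a common face. Faces are nonempty, and homology has real coefficients. The link $\Delta_u$ of a vertex $u$ is a simplicial complex on the neighbours of $u$. Its faces with $m$ elements correspond to the $m$-dimensional faces of $Q$ containing $u$. If $Q=\partial P$, then $\Delta_u=\partial(P/u)$.

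Let $Q$ be pure of dimension $d-1$. Adin's short and long cubical $h$-vectors are determined by
\[ h^{sc}_j=\sum_u h_j(\Delta_u),\qquad h^c_0=2^{d-1},\qquad h^{sc}_j=h^c_j+h^c_{j+1}\quad(0\leq j\leq d-1); \]
see \cite{adin} and \cite[Section~2]{akn}. If $Q$ is a sphere, then $h^c_i=h^c_{d-i}$. Put
\[ g^c_i=h^c_i-h^c_{i-1},\qquad g_j=h_j-h_{j-1},\qquad g^{sc}_j=\sum_ug_j(\Delta_u), \]
where $h_{-1}=0$. Then
\begin{equation}\label{eq:short}
g^{sc}_0=2^d+g^c_1,\qquad g^{sc}_j=g^c_j+g^c_{j+1}\quad (j\geq1),
\end{equation}
and consequently
\begin{equation}\label{eq:alt}
g^c_i=(-1)^i2^d+\sum_{j=0}^{i-1}(-1)^{i-1-j}g^{sc}_j\qquad(i\geq1).
\end{equation}

\subsection{Face rings}

Let $\Delta$ be a simplicial complex of dimension $D-1$. A \emph{configuration} for $\Delta$ in a real vector space $L$ assigns to each vertex $w$ a vector of $L$, also written $w$, so that the vectors of each face are linearly independent. We identify $\lambda\in L^*$ with the linear form $\sum_w\lambda(w)x_w$ in the Stanley--Reisner ring $\R[\Delta]$.

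Suppose that $\Delta$ is a sphere and $\dim L=D+1$. We call the configuration \emph{Lefschetz} if $L^*$ has a basis $\theta_1,\dots,\theta_D,\ell$ with two properties. First, the $\theta_k$ form a linear system of parameters. Second, in $\overline R=\R[\Delta]/(\theta_1,\dots,\theta_D)$ the map $\ell:\overline R_{j-1}\to\overline R_j$ is injective for all $j\leq (D+1)/2$. Recall that $\R[\Delta]$ is Cohen--Macaulay and that $\dim \overline R_j=h_j(\Delta)$ \cite{stanley-book}.

We will use the following two forms of the hard Lefschetz theorem.

\begin{theorem}\label{thm:hl}
\leavevmode
\begin{enumerate}[\normalfont(a)]
\item {\normalfont\cite{stanley,mcmullen}} If $\Delta$ is the boundary of a simplicial $D$-polytope, then generators of the extreme rays of the cone over that polytope form a Lefschetz configuration.
\item {\normalfont\cite{adiprasito,pp,app}} If $\Delta$ is a PL sphere, then the Lefschetz configurations in $\R^{D+1}$ contain a nonempty Zariski open set.
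\end{enumerate}
\end{theorem}

Given any configuration and any $j\geq0$, define a chain complex $I_j$ by
\[ (I_j)_m=\bigoplus_{\sigma\in\Delta,\ |\sigma|=m}\Lambda^{j-m}\bigl(L/\spn\sigma\bigr)\qquad(0\leq m\leq j). \]
For $w\in\sigma$, the component of the differential from $\sigma$ to $\sigma\setminus\{w\}$ is $\xi\mapsto\xi\wedge w$. This is Ishida's complex \cite{oda}, which also underlies the theory of skeletal rigidity \cite{tww}. The next lemma is known, and we include its short proof.

\begin{lemma}\label{lem:ishida}
\leavevmode
\begin{enumerate}[\normalfont(a)]
\item For a Lefschetz configuration, $H_m(I_j)=0$ whenever $m\leq j-2$. If $j\leq(D+1)/2$, then also $H_{j-1}(I_j)=0$ and $\dim H_j(I_j)=g_j(\Delta)$.
\item If $\Delta$ is Cohen--Macaulay over $\R$ and $\dim L=D$, then $H_m(I_j)=0$ for $m\neq j$ and $\dim H_j(I_j)=h_j(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Koszul complex $\R[\Delta]\otimes\Lambda L^*$, whose differential is $r\otimes\eta\mapsto\sum_wx_wr\otimes\iota_w\eta$. Give $L^*$ internal degree one and write $x^\sigma=\prod_{w\in\sigma}x_w$. Then
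\[ \bigoplus_{\sigma\in\Delta}x^\sigma\otimes\Lambda(\sigma^\perp) \]
is a subcomplex. Its part of internal degree $j$ is dual to $I_j$, up to signs that depend only on $|\sigma|$.

Filter both complexes by the size of the support of a monomial. The graded piece of the Koszul complex indexed by $\sigma$ is $x^\sigma\R[x_w:w\in\sigma]\otimes\Lambda L^*$. The vectors of $\sigma$ are independent, so its homology is $x^\sigma\otimes\Lambda(\sigma^\perp)$. The inclusion is therefore a quasi-isomorphism. Thus $H_m(I_j)$ is dual to the degree $j$ part of the $(j-m)$-th Koszul homology.

In case (a) the $\theta_k$ form a regular sequence, so the Koszul homology is that of the two-term complex $\ell:\overline R(-1)\to\overline R$. In case (b) a basis of $L^*$ is a system of parameters, and hence a regular sequence. Both claims follow.
\end{proof}

\subsection{Quadratic realizations}

\begin{definition}\label{def:quadratic}
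A \emph{quadratic realization} of a cubical complex $Q$ consists of a finite-dimensional real vector space $E$, a symmetric bilinear form $\langle\cdot,\cdot\rangle$ on $E$, possibly degenerate, and a vector $\tilde v\in E$ for each vertex $v$, subject to the following conditions.
\begin{enumerate}[(Q1)]
\item $\langle\tilde v,\tilde v\rangle=0$ for every vertex $v$.
\item $\langle\tilde v,\tilde w\rangle\neq0$ for every edge $vw$.
\item For every face $F$ and every vertex $u\in F$, the vector $\tilde u$ and the vectors $\tilde w$, for $w$ a neighbour of $u$ in $F$, form a basis of $E_F:=\spn\{\tilde v:v\in F\}$.
\end{enumerate}
A \emph{frame of rank $e$} is a linear surjection $\pi:E\to V$, with $\dim V=e+1$, that is injective on every $E_F$. A cubical $d$-polytope $P\subseteq\R^d$ is \emph{quadratic} if $\partial P$ has a quadratic realization with a frame $\pi:E\to\R^{d+1}$ such that $\pi(\tilde v)=(v,1)$ for all $v$.
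\end{definition}

Say that an affine surjection $R\to P$ between polytopes is \emph{generic} if the preimage of each proper face of $P$ has the same dimension as that face.

\begin{lemma}\label{lem:examples}
Let $R\to P$ be generic, with $P$ cubical. If $R$ is inscribed in an ellipsoid, or if $R$ is a combinatorial cube, then $P$ is quadratic.
\end{lemma}

\begin{proof}
Let $R\subseteq\R^N$ and $E=\R^{N+1}$. For a vertex $v$ of $P$, put $\tilde v=(v',1)$, where $v'$ is the vertex of $R$ above $v$. Each proper face of $P$ is affinely isomorphic to its preimage and is a simple polytope. Hence (Q3) holds, and the homogenized projection is a frame.

In the first case, take the homogenized equation of the ellipsoid as quadratic form. Condition (Q2) holds because an ellipsoid contains no line.

In the second case, let $\lambda_k^+$ and $\lambda_k^-$ be linear functionals on $E$ that are nonnegative on $R$ and define its $k$-th pair of opposite facets. The form $\sum_k\lambda_k^+\lambda_k^-$ vanishes at the vertices of $R$ and is positive at the midpoints of its edges. This gives (Q1) and (Q2).
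\end{proof}

\section{The interval decomposition}\label{sec:intervals}

In this section $Q$ is a simply connected cubical complex with a quadratic realization and a frame $\pi:E\to V$ of rank $e$. We write $v$ for $\pi(\tilde v)$, and we put $V_F=\pi(E_F)$ and $\kappa=\dim\ker\pi$. For each vertex $u$, the images of its neighbours form a configuration for $\Delta_u$ in $V/\R u$. The associated complexes are
\[ I_j(u)_m=\bigoplus_{F\ni u,\ \dim F=m}\Lambda^{j-m}(V/V_F). \]

Let $\Cl$ be the Clifford algebra of $E$, so that $xy+yx=2\langle x,y\rangle$ for $x,y\in E$. The ordered squarefree monomials in any basis of $E$ form a basis of $\Cl$. Fix a vertex $v_0$ and consider the left ideal
\[ \Sp=\Cl\cdot\tilde v_0 . \]
Since $\tilde v_0^2=0$, its dimension is $2^{\dim E-1}=2^{e+\kappa}$.

We first attach a vector of $\Sp$ to every vertex. Transport by Clifford multiplication along nets of inscribed quadrilaterals is a familiar device in discrete differential geometry; see \cite{bh}.

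\begin{lemma}\label{lem:spinors}
There are vectors $s_v\in\Sp$, one for each vertex $v$, such that:
\begin{enumerate}[\normalfont(i)]
\item $\tilde v\,s_v=0$;
\item $\tilde w\,s_v$ is a nonzero multiple of $s_w$ for every edge $vw$;
\item $\Cl\cdot s_v=\Sp$.
\end{enumerate}
\end{lemma}

\begin{proof}
To an edge path $v_0,v_1,\dots,v_k$ associate the product $\tilde v_k\cdots\tilde v_1\tilde v_0\in\Sp$. Since $Q$ is simply connected, two paths with the same endpoints are related by moves of two kinds. The first inserts or deletes a backtrack $v,w,v$. By (Q1),
\[ \tilde v\,\tilde w\,\tilde v=2\langle\tilde v,\tilde w\rangle\,\tilde v, \]
and this scalar is nonzero by (Q2). The second replaces $a,b,c$ by $a,b',c$, where $a,b,c,b'$ are the vertices of a square in cyclic order. By (Q3), we have $\tilde b'=\beta_1\tilde a+\beta_2\tilde b+\beta_3\tilde c$ with $\beta_2\neq0$. By (Q1),
\[ \tilde c\,\tilde b'\,\tilde a=\beta_2\,\tilde c\,\tilde b\,\tilde a. \]
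So, up to a nonzero scalar, the product depends only on $v_k$.

Choose one path to each vertex $v$ and let $s_v$ be its product. Property (i) holds because $\tilde v^2=0$, and (ii) follows by extending the path by one edge. Applying (ii) along a path from $v$ back to $v_0$ shows that $\tilde v_0\in\Cl\cdot s_v$, which gives (iii).
\end{proof}

Let $A\subseteq\Cl$ be the unital subalgebra generated by $\ker\pi$. It has dimension $2^\kappa$. Let $\alpha$ be its automorphism acting by $-1$ on $\ker\pi$. Induction on the length of a monomial gives
\begin{equation}\label{eq:commute}
a\,x-x\,\alpha(a)\in A\qquad\text{for all }a\in A,\ x\in E.
\end{equation}
Let $\Cl_{\leq p}$ be the span of the products $x_1\cdots x_r\,a$ with $0\leq r\leq p$, $x_k\in E$ and $a\in A$. It is zero for $p<0$. By \eqref{eq:commute}, we have $\Cl_{\leq p}\cdot E\subseteq\Cl_{\leq p+1}$.

For a face $F$ of dimension $m$, define
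\[ U_F=\spn\{s_v:v\in F\},\qquad W_j(F)=\Cl_{\leq j-m}\cdot\, U_F\subseteq\Sp. \]

\begin{lemma}\label{lem:stalk}
Let $F$ be a face of dimension $m$.
\begin{enumerate}[\normalfont(a)]
\item The vectors $s_v$, for $v\in F$, form a basis of $U_F$. For $p=j-m\geq0$, the rule
\[ \bigl(\pi x_1\wedge\dots\wedge\pi x_p\bigr)\otimes a\otimes s\ \longmapsto\ x_1\cdots x_p\,a\,s \]
defines an isomorphism
\[ \Lambda^{j-m}(V/V_F)\otimes A\otimes U_F\ \longrightarrow\ W_j(F)/W_{j-1}(F). \]
\item $W_j(F)=0$ for $j<m$, and $W_e(F)=\Sp$.
\item If $G$ is a facet of $F$, then $W_j(F)\subseteq W_j(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in F$. By (Q3), the space $E_F$ is spanned by $\tilde v$ and the lifts of the neighbours of $v$ in $F$. Lemma~\ref{lem:spinors} then gives $E_F\,s_v\subseteq U_F$. Hence $E_FU_F\subseteq U_F$, and by \eqref{eq:commute} also $E_F\,A\,U_F\subseteq A\,U_F$.

Modulo $W_{j-1}(F)$, the product $x_1\cdots x_p\,a\,s$ is alternating in $x_1,\dots,x_p$, because $x^2$ is a scalar for every $x\in E$. It vanishes modulo $W_{j-1}(F)$ when $x_p\in E_F+\ker\pi$, by the previous paragraph. So the map in (a) is well defined, and it is surjective by the definition of $W_j(F)$.

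By Lemma~\ref{lem:spinors}(iii), the spaces $W_j(F)$ exhaust $\Sp$. Summing dimensions over $j$ gives
\[ 2^{e+\kappa}=\dim\Sp\ \leq\ 2^{e-m}\cdot2^\kappa\cdot\dim U_F\ \leq\ 2^{e+\kappa}. \]
Equality must hold throughout, which proves (a). Part (b) follows because $\dim V/V_F=e-m$.

Every vertex of $F$ outside $G$ has a neighbour in $G$. Hence $U_F\subseteq\Cl_{\leq1}\cdot\,U_G$ by Lemma~\ref{lem:spinors}(ii), and (c) follows.
\end{proof}

By part (c), the spaces
\[ C_m(W_j)=\bigoplus_{\dim F=m}W_j(F) \]
form a subcomplex $C(W_j)$ of the cellular chain complex $C(Q;\Sp)$. We obtain a filtration
\[ 0=C(W_{-1})\subseteq C(W_0)\subseteq\dots\subseteq C(W_e)=C(Q;\Sp), \]
in which $C(W_j)$ vanishes in degrees above $j$. Write $\gr_j=C(W_j)/C(W_{j-1})$.

For a vertex $u\in F$, let $u^F$ be the vertex of the cube $F$ opposite to $u$. To the interval $[u,F]$ we attach the summand
\[ K_j(u,F)=\Lambda^{j-\dim F}(V/V_F)\otimes A\otimes\R\, s_{u^F} \]
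of $W_j(F)/W_{j-1}(F)$. Labelling by the opposite vertex is what makes the differential respect the lower endpoint of the interval. The next statement plays the role that the product formula has in \cite{fr}.

\begin{theorem}\label{thm:decomposition}
For each vertex $u$, the sum $K_j(u)=\bigoplus_{F\ni u}K_j(u,F)$ is a subcomplex of $\gr_j$. Moreover,
\[ \gr_j=\bigoplus_uK_j(u)\qquad\text{and}\qquad K_j(u)\cong I_j(u)\otimes A. \]
\end{theorem}

\begin{proof}
The decomposition holds for the underlying vector spaces by Lemma~\ref{lem:stalk}(a). Let $F\ni u$ have dimension $m$, put $p=j-m$, and let $G$ be a facet of $F$. We compute the image of
\[ y=x_1\cdots x_p\,a\,s_{u^F} \]
in $W_j(G)/W_{j-1}(G)$. Note that $W_{j-1}(G)=\Cl_{\leq p}\cdot\,U_G$, and that exactly one of $u$ and $u^F$ lies in $G$.

If $u\notin G$, then $s_{u^F}\in U_G$, so the image of $y$ is zero.

If $u\in G$, then $u^F$ and $u^G$ are adjacent. Let $t\in E$ be the lift of $u^F$. By Lemma~\ref{lem:spinors}(ii), we have $s_{u^F}=c\,t\,s_{u^G}$ with $c\neq0$. By \eqref{eq:commute},
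\[ y\equiv c\,x_1\cdots x_p\,t\,\alpha(a)\,s_{u^G}\pmod{W_{j-1}(G)}. \]
This lies in $K_j(u,G)$, so $K_j(u)$ is a subcomplex. Let $w$ be the neighbour of $u$ in $F$ that is not in $G$. Both $\pi(t)$ and $w$ span the line $V_F/V_G$. Including the incidence sign, the component of the differential from $F$ to $G$ is therefore
\[ \xi\otimes a\ \longmapsto\ c_{F,G}\,(\xi\wedge w)\otimes\alpha(a), \]
for a nonzero scalar $c_{F,G}$ that does not depend on $j$.

It remains to remove these scalars. Let $G\neq G'$ be facets of $F$ containing $u$, with corresponding neighbours $w$ and $w'$, and let $H=G\cap G'$. Apply $\partial^2=0$ with $j=m$, $\xi=1$ and $a=1$. This gives
\[ c_{F,G}\,c_{G,H}\;w\wedge w'+c_{F,G'}\,c_{G',H}\;w'\wedge w=0\quad\text{in }\Lambda^2(V/V_H). \]
Hence $c_{F,G}c_{G,H}=c_{F,G'}c_{G',H}$. The interval $[u,F]$ is a Boolean lattice, so the product of the scalars along a saturated chain from $F$ down to $u$ does not depend on the chain. Call it $c_F$. Then $c_{F,G}=c_F/c_G$, and the maps
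\[ \xi\otimes a\otimes s_{u^F}\ \longmapsto\ c_F\,\xi\otimes\alpha^{\dim F}(a) \]
define an isomorphism of complexes $K_j(u)\to I_j(u)\otimes A$.
\end{proof}

\section{Lower bounds}\label{sec:bounds}

We keep the notation of Section~\ref{sec:intervals} and put $b_j(u)=\dim H_j(I_j(u))$. All of our inequalities are instances of the following one.

\begin{proposition}\label{prop:key}
Let $1\leq i\leq e$. Assume that:
\begin{enumerate}[\normalfont(i)]
\item $\widetilde H_m(Q)=0$ for $m\leq i-1$;
\item for every vertex $u$, we have $H_m(I_j(u))=0$ whenever $m\leq j-2$, and also $H_{j-1}(I_j(u))=0$ whenever $j\leq i$.
\end{enumerate}
Then, for every vertex $u$,
\[ (-1)^i2^e+\sum_{j=0}^{i-1}(-1)^{i-1-j}\sum_vb_j(v)\ \geq\ b_i(u). \]
\end{proposition}

\begin{proof}
By (ii) and Theorem~\ref{thm:decomposition}, each $\gr_j$ with $j\geq i$ has zero homology in degrees $m\leq i-1$. The same then holds for the quotient $C(Q;\Sp)/C(W_{i-1})$. By the long exact sequence, the map
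\[ H_m\bigl(C(W_{i-1})\bigr)\longrightarrow H_m(Q;\Sp) \]
is bijective for $m\leq i-2$ and surjective for $m=i-1$. Let $Z$ be its kernel for $m=i-1$. The complex $C(W_{i-1})$ vanishes above degree $i-1$, so (i) gives
\[ \chi\bigl(C(W_{i-1})\bigr)=2^{e+\kappa}+(-1)^{i-1}\dim Z. \]
On the other hand, (ii) and Theorem~\ref{thm:decomposition} give
\[ \chi\bigl(C(W_{i-1})\bigr)=\sum_{j=0}^{i-1}\chi(\gr_j)=2^\kappa\sum_{j=0}^{i-1}(-1)^j\sum_vb_j(v). \]
So the left-hand side of the desired inequality equals $2^{-\kappa}\dim Z$.

It now suffices to embed $H_i(K_i(u))$, which has dimension $2^\kappa b_i(u)$, in $Z$. Since $i$ is the top degree of $K_i(u)$, and $C_i(W_{i-1})=0$, an element of this homology group is a cellular chain
\[ z=\sum_{F\ni u,\ \dim F=i}(a_F\,s_{u^F})\,[F],\qquad a_F\in A, \]
with $\partial z\in C_{i-1}(W_{i-1})$. The chain $\partial z$ is a cycle that bounds in $C(Q;\Sp)$, so it defines an element of $Z$. The complex $C(W_{i-1})$ has no nonzero boundaries in degree $i-1$, so this element is zero only if $\partial z=0$.

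Suppose that $a_F\neq0$, and let $G$ be a facet of $F$ that does not contain $u$. Then $F$ is the only $i$-dimensional face containing both $u$ and $G$. The coefficient of $[G]$ in $\partial z$ is therefore $\pm a_Fs_{u^F}$, which is nonzero by Lemma~\ref{lem:stalk}(a). Hence $z\mapsto\partial z$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Q=\partial P$, which is simply connected because $d\geq3$, with the frame of rank $e=d$ from Definition~\ref{def:quadratic}. For each vertex $u$, the images in $V/\R u$ of its neighbours generate the extreme rays of a cone over the simplicial $(d-1)$-polytope $P/u$. They form a Lefschetz configuration by Theorem~\ref{thm:hl}(a).

By Lemma~\ref{lem:ishida}(a), hypothesis (ii) of Proposition~\ref{prop:key} holds for $i\leq d/2$, and $b_j(u)=g_j(P/u)$ for $j\leq i$. Hypothesis (i) holds because $i-1<d-1$. By \eqref{eq:alt}, the conclusion of the proposition reads $g^c_i(P)\geq g_i(P/u)$. The right-hand side is a dimension, so it is nonnegative.
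\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
Choose a generic linear map $\pi:E\to\R^{d+1}$. For a fixed vertex $u$, the images of $\tilde u$ and of its neighbours can be prescribed arbitrarily, because these vectors are independent. There are finitely many vertices, so by Theorem~\ref{thm:hl}(b) a generic $\pi$ is a frame that induces a Lefschetz configuration at all of them. The preceding proof now applies unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
(a) The cone lies in the orthant by Theorem~\ref{thm:main}. We show that it contains each coordinate ray.

For $1\leq k\leq\lfloor d/2\rfloor-1$ and $n\geq d$, Adin, Kalmanovich and Nevo \cite[Section~5]{akn} construct a cubical $d$-polytope $Q(k,d,n)$ with $2^n$ vertices that is a projection of a combinatorial $n$-cube. They show that the direction of its cubical $g$-vector tends to the $(k+1)$-st coordinate ray as $n\to\infty$. The projection is a bijection on vertices. So the preimage of a proper $m$-dimensional face is a face of the cube with $2^m$ vertices, and it has dimension $m$. By Lemma~\ref{lem:examples}, these polytopes are quadratic.

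For the first ray, choose $0<\phi_0<\phi_1<\phi_2<\pi$ and let $P$ be the convex hull of the points
\[ (\cos\phi_l,\pm\sin\phi_l,\dots,\pm\sin\phi_l)\in\R^d,\qquad l=0,1,2. \]
It is inscribed in an ellipsoid, and it consists of two combinatorial $d$-cubes glued along a facet. The $2^{d-1}$ vertex figures with $l=1$ are bipyramids over a simplex, and the others are simplices. By \eqref{eq:short}, we get $g^c(P)=(2^{d-1},0,\dots,0)$.

(b) The generalized lower bound theorem of Murai and Nevo \cite{mn} states that, for $1\leq i\leq(d-1)/2$, a simplicial $(d-1)$-polytope has $g_i=0$ if and only if it is $(i-1)$-stacked. Such a polytope is also $(j-1)$-stacked for $j\geq i$, so it has $g_j=0$ for all $i\leq j\leq(d-1)/2$.

If $g^c_i(P)=0$, then $g_i(P/u)=0$ for all $u$ by Theorem~\ref{thm:main}, so every vertex figure is $(i-1)$-stacked. Conversely, suppose that every vertex figure is $(i-1)$-stacked. Then \eqref{eq:short} gives
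\[ g^c_j(P)+g^c_{j+1}(P)=0\qquad\text{for } i\leq j\leq(d-1)/2. \]
Both terms are nonnegative. This follows from Theorem~\ref{thm:main}, except when $d=2j+1$, where $g^c_{j+1}=0$ by the symmetry of $h^c$. Hence $g^c_j(P)=0$ for all $i\leq j\leq d/2$.
\end{proof}

\section{Final remarks and open questions}\label{sec:final}

\subsection{Walls that cross themselves}\label{sec:walls}

A \emph{wall} of a cubical complex is a class of edges under the equivalence relation generated by being opposite in a square. A wall \emph{crosses itself} if it contains two adjacent edges of a square. In that case the complex admits no cubical map to a cube that is injective on faces. Our argument places no restriction on the walls, and self-crossings do occur.

\begin{example}
Map the ten points $\{-1,0,1\}^2\cup\{\infty\}$ to the sphere by inverse stereographic projection, and let $T$ be the convex hull of their images. It has eight quadrilateral facets: four come from the unit squares of the grid, and four come from a side of the grid together with $\infty$. In the sequence of edges
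\begin{gather*}
\{(0,0),(0,1)\},\quad\{(-1,0),(-1,1)\},\quad\{(-1,-1),\infty\},\\
\{(0,-1),(1,-1)\},\quad\{(0,0),(1,0)\},
\end{gather*}
consecutive terms are opposite in a facet. The first and last terms are adjacent edges of the facet $[0,1]^2$. The facet $[-1,0]^2$ is not used.

After a projective transformation, we may write
\[ T=\{(x,t):x\in B,\ 0\leq t\leq h(x)\}, \]
where the base $B$ is the unused facet and $h$ is concave and piecewise affine, with the other seven facets as its pieces. Let $q_T(x,t)$ be the transformed equation of the sphere, and put
\[ P=\{(x,z)\in B\times\R^{d-2}:\ |z_k|\leq1+h(x)\text{ for all }k\}. \]
This is a cubical $d$-polytope. Its boundary contains a copy of the seven facets, so it has a wall that crosses itself.

Lift $\partial P$ by $(x,z)\mapsto(x,z,h(x))$, which is affine on every face. The lifted vertices lie on the quadric
\[ q_T(x,t)+\sum_k\bigl((1+t)^2-z_k^2\bigr)=0. \]
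On an edge along which $x$ varies, the sum over $k$ vanishes identically and $q_T$ does not. On the remaining edges, $q_T$ vanishes identically and the sum does not. Hence $P$ is quadratic.
\end{example}

\subsection{Cohen--Macaulay complexes}

Adin proved that shellable cubical complexes have nonnegative cubical $h$-vectors, and he asked whether the same is true of Cohen--Macaulay ones \cite[Question~1]{adin}. A frame of smaller rank answers this in the presence of a quadric.

\begin{theorem}
Let $Q$ be a simply connected cubical complex of dimension $n\geq2$ that is Cohen--Macaulay over $\R$ and has a quadratic realization. Then $h^c_i(Q)\geq0$ for all $i$.
\end{theorem}

\begin{proof}
A generic linear map $E\to\R^{n+1}$ is a frame of rank $n$. By Lemma~\ref{lem:ishida}(b), Proposition~\ref{prop:key} applies for $1\leq i\leq n$, with $b_j(u)=h_j(\Delta_u)$. Its left-hand side is $h^c_i(Q)$. The remaining entries are $h^c_0=2^n$ and $h^c_{n+1}=(-2)^n\widetilde\chi(Q)=2^n\dim H_n(Q)$.
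\end{proof}

By a theorem of Athanasiadis \cite{athanasiadis}, it follows that the barycentric subdivision of such a complex has a real-rooted $h$-polynomial.

\subsection{Two open questions}

The complexes $I_j(u)$ exist for every cubical polytope and always satisfy Lemma~\ref{lem:ishida}(a). The quadric serves only to assemble them into a filtration of a chain complex with constant coefficients. Lifts of $\partial P$ come from functions that are affine on every face, and a polytope may have few of these. We therefore do not expect all cubical polytopes to be quadratic, although we have no proof that any combinatorial type is excluded.

\begin{question}
Is there a cubical polytope that is not combinatorially equivalent to a quadratic one?
\end{question}

The class of quadratic polytopes for which we proved Theorem~\ref{thm:cone}(a) uses projections of cubes, which need not be inscribed.

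\begin{question}
Do the cubical $g$-vectors of inscribed cubical $d$-polytopes already span the whole nonnegative orthant?
\end{question}

\end{document}
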